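\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\title[Generic regularity for stable one-phase solutions]{Generic regularity for stable solutions to the one-phase free boundary problem in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curvature estimates for stable one-phase free boundaries hold up to dimension six and fail in dimension seven. We prove that this failure is exceptional: for the Dirichlet problem in $\R^7$ and every Bernoulli constant outside a closed countable set, there are finitely many stable solutions, and all of them are classical. The solutions are not assumed to be minimizing or ordered. The proof rests on a weighted estimate for the difference of two singular solutions. We also show that, for generic boundary data, conical singularities with unique blow-ups do not occur in any dimension, whether the solution is stable or not.
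\end{abstract}

\maketitle

\section{Introduction}

This article concerns the singularities of solutions to the one-phase free boundary problem
\begin{equation}\label{eqn}
\left\{
\begin{aligned}
u\geq 0 &\quad \text{in } D,\\
\Delta u=0 &\quad \text{in } \Omega:=\{x\in D: u(x)>0\},\\
|\nabla u|=1 &\quad \text{on } F(u):=\partial\Omega\cap D,
\end{aligned}\right.
\end{equation}
in a domain $D\subset\R^n$, $n\geq3$. These are critical points of the Alt--Caffarelli energy $\int_D(|\nabla u|^2+1_{\{u>0\}})$, see \cite{AC}. Our main interest is in the \emph{stable} ones.

Kamburov and Wang \cite{KW} proved that stable classical solutions are nondegenerate, and used this to reduce curvature estimates for their free boundaries to the flatness of entire stable solutions. They verified flatness for $n=2$. It has since been proved for $n=3$ by Chan, Fern\'andez-Real, Figalli and Serra \cite{CFFS}, for $n=4$ by Fern\'andez-Real and Serra \cite{FS}, and for $n=5,6$ by Long and Zhou \cite{LZ}. This program cannot go further. The singular cone of De Silva and Jerison \cite{DJ} in $\R^7$ is a limit of classical minimizers \cite{DJS}, so no universal curvature estimate holds for $n=7$. Our goal is to show that in this critical dimension, smoothness and curvature bounds still hold for \emph{all} stable solutions at once, provided that one avoids countably many values of the Bernoulli constant.

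We need a class of solutions that allows singularities.

\begin{defi}\label{def:sol}
Let $u\geq0$ be locally Lipschitz in $D$ and harmonic in $\Omega$. A point $x\in F(u)$ is \emph{regular} if, near $x$, the set $\Omega$ is one side of a smooth hypersurface on which $|\nabla u|=1$. It is a \emph{contact point} if, near $x$, $u$ is the sum of two such functions with disjoint positive phases, for both of which $x$ is regular. The other points of $F(u)$ form the set $\Sing(u)$. We call $u$ a \emph{solution} if $\Sing(u)$ is locally finite in $D$, and a \emph{classical} solution if all points of $F(u)$ are regular.
\end{defi}

Attaching to $\Omega$ the smooth sheets of its free boundary gives a manifold $\hO$ with boundary $\hF$. In it, contact points appear twice and singular points are omitted. Let $\nu=-\nabla u$ be the outer normal and $H=-u_{\nu\nu}$ the mean curvature of $\hF$. A solution is \emph{stable} if its second variation (see \cite{CJK}) is nonnegative:
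\begin{equation}\label{stability}
Q(\phi):=\int_\Omega|\nabla\phi|^2-\int_{\hF}H\phi^2\geq0\qquad\text{for all }\phi\in C^\infty_c(\hO).
\end{equation}
In general, the \emph{Morse index} of $u$ is the index of $Q$. In $\R^7$, the stable solutions in this sense include all minimizers and all limits of classical stable solutions; see Proposition \ref{prop:compact}.

From now on, unless a statement is local, $D$ is a bounded or exterior domain with smooth, compact, nonempty boundary. Given a positive $g\in C^\infty(\partial D)$, a \emph{solution with datum $g$} is a solution $u\in C(\overline D)$ with bounded support and $u=g$ on $\partial D$. If $u$ has datum $tg$, then $u/t$ equals $g$ on $\partial D$ and has slope $1/t$ on its free boundary. So varying $t$ means varying the Bernoulli constant, and $g\equiv1$ gives the classical interior and exterior Bernoulli problems.

\begin{thm}\label{thm:main}
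Let $n=7$ and let $g\in C^\infty(\partial D)$ be positive. There is a countable, relatively closed set $T\subset(0,\infty)$ such that, for every $t\notin T$:
\begin{enumerate}
\item there are finitely many stable solutions with datum $tg$, and all of them are classical and strictly stable;
\item there are a $C^3$-neighborhood of $tg$ and a constant $C$ such that every stable solution with datum in this neighborhood is classical, and the second fundamental form of its free boundary satisfies $|A|\leq C$.
\end{enumerate}
In particular, all stable solutions are classical for an open dense set of data.
\end{thm}

Generic regularity for \eqref{eqn} was previously known for minimizers. Fern\'andez-Real and Yu \cite{FY1,FY2} proved that minimizers with increasing boundary data are smooth for almost every parameter; in view of \cite{OAI}, their result covers $n\leq 8$. Their argument follows the tradition of Hardt--Simon \cite{HS} and Smale \cite{Sm} (see also \cite{DJS,EdSV}), and starts from the fact that minimizers with ordered data are ordered. Stable solutions obey no such comparison principle, and many of them may share one datum.

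The closest result without minimality is the theorem of Li and Wang \cite{LW}: for a generic metric on a closed $8$-manifold, all locally stable minimal hypersurfaces are smooth. We borrow their scheme of dividing the singular objects into countably many classes, in each of which differences converge to Jacobi fields of controlled growth. They perturb in an infinite dimensional space, and their classes are built from a cone decomposition. In Theorem \ref{thm:main} a single prescribed parameter suffices, the exceptional set is countable, and we only need to keep track of the positions and Weiss densities of the singular points.

The central step works in every dimension. A \emph{regular cone} is a nonzero $1$-homogeneous solution that is classical in $\R^n\setminus\{0\}$ and is not of the form $(x\cdot e)^+$. A singular point $x$ is \emph{conical} if every sequence of rescalings
\[
u_{x,r}(z):=u(x+rz)/r,\qquad r\to0,
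\]
has a subsequence that converges to a regular cone, smoothly away from the origin. We say that $u$ \emph{has conical singularities} if all its singular points, if there are any, are conical.

\begin{thm}\label{thm:count}
Let $n\geq3$ and let $g\in C^\infty(\partial D)$ be positive. For all but countably many $t>0$, every stable solution with conical singularities and datum $tg$ has $\Sing(u)=\emptyset$.
\end{thm}

The idea is as follows. Among uncountably many singular solutions, some sequence converges to another member of the family with no loss of Weiss density. We show that the normalized differences then converge to a nonzero Jacobi field which, at the singular points, grows more slowly than any positive Jacobi field (Proposition \ref{prop:key}). Stability forces this field to have a sign, which is absurd. The growth is measured by a weight that follows the blow-up from scale to scale. Thus we use neither uniqueness of blow-ups nor a Simons-type numerical bound on their first eigenvalue.

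If we perturb the whole datum, the same estimate also handles unstable solutions.

\begin{thm}\label{thm:generic}
There is a residual set of positive data in $C^\infty(\partial D)$ for which a solution $u$ without contact points is classical in each of the following cases:
\begin{enumerate}
\item[(a)] $n\geq3$, and $u$ has conical singularities, each with a unique blow-up;
\item[(b)] $n=7$, and $u$ has finite Morse index.
\end{enumerate}
\end{thm}

Part (a) already has content in $\R^3$, where unstable regular cones exist \cite{AC}. See \cite{EnSV,ERZ,CV} for the uniqueness of blow-ups, and Carlotto--Li--Wang \cite{CLW} for related non-persistence results for minimal varieties. We do not treat non-isolated singularities, which occur for stable solutions when $n\geq8$.

The number seven enters only through the classification of stable cones:
\begin{equation}\label{nocones}
\text{there is no stable regular cone in }\R^m\text{ for }m\leq6.
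\end{equation}
This is due to Caffarelli--Jerison--Kenig \cite{CJK} for $m=3$, to Jerison--Savin \cite{JS} for $m=4$, and to the recent preprint \cite{OAI} for $m=5,6$. We use it as stated for stable cones in \cite[Section 2.1]{FR}. Theorems \ref{thm:count} and \ref{thm:generic}(a) do not depend on it.

Theorems \ref{thm:count}, \ref{thm:main} and \ref{thm:generic} are proved in Sections \ref{sec:count}, \ref{sec:main} and \ref{sec:generic}, respectively. The Appendix contains the a priori bounds, the linearization lemma and the $\eps$-regularity results on which they rely.

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

We write $C,c$ for positive constants that are independent of the index of any sequence, and we do not relabel subsequences. We say that $u_j\to u$ \emph{smoothly} in an open set $O$ disjoint from $\Sing(u)$ if the convergence is locally uniform and the following holds. Near each point of $O$ and for large $j$, the positive phase of $u_j$ has the same description as that of $u$ (everything, nothing, or the outer sides of one or two graphs), and the graphs converge in $C^\infty$.

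Our solutions are stationary under domain variations, since each sheet is, and isolated points are removable for Lipschitz functions. Hence the Weiss energy \cite{W}
\[
W(u,x,r):=r^{-n}\int_{B_r(x)}(|\nabla u|^2+1_\Omega)-r^{-n-1}\int_{\partial B_r(x)}u^2
\]
satisfies
\begin{equation}\label{weiss}
W(u,x,R)-W(u,x,r)=2\int_{B_R(x)\setminus B_r(x)}\frac{((y-x)\cdot\nabla u-u)^2}{|y-x|^{n+2}}\,dy.
\end{equation}
For $x\in F(u)$ we put $\Theta(u,x):=W(u,x,0^+)$.

A \emph{Jacobi field} is a smooth function $\phi$ on $\hO$ with
\begin{equation}\label{jacobi}
\Delta\phi=0\ \text{ in }\Omega,\qquad \partial_\nu\phi=H\phi\ \text{ on }\hF.
\end{equation}
When there is a datum, we also require $\phi$ to be $C^2$ up to $\partial D$. A stable solution without singular points is \emph{strictly stable} if no nonzero Jacobi field vanishes on $\partial D$.

Let $U$ be a regular cone. By Lemma \ref{lem:homog}, its link $\Sigma=\{U>0\}\cap\partial B_1$ is connected and $H>0$. Let $\mu_1<\mu_2\leq\cdots$ be the eigenvalues of $-\Delta_\Sigma$ with the boundary condition in \eqref{jacobi}, and let $\psi_k$ be orthonormal eigenfunctions, with $\psi_1>0$ on $\overline\Sigma$. Testing with a constant gives $\mu_1<0$. If $\phi$ is a Jacobi field on $U$, then $\phi_k(r):=\int_\Sigma\phi(r\,\cdot)\psi_k$ solves
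\begin{equation}\label{euler}
-(r^{n-1}\phi_k')'+\mu_kr^{n-3}\phi_k=0.
\end{equation}
The power solutions are $r^{-\sigma}$ with $\sigma(\sigma+2-n)=\mu_k$. Let $\cI(U)$ be the set of real parts of all these roots. It is discrete and invariant under $\sigma\mapsto n-2-\sigma$. Let
\[
\gamma(U)\in\big(0,\tfrac{n-2}2\big]
\]
be the smaller real part of the two roots for $k=1$. If $U$ is stable, then $\mu_1\geq-(n-2)^2/4$ by the sharpness of Hardy's inequality, so all the roots are real.

\begin{lem}\label{lem:cone}
Let $\phi$ be a Jacobi field on a regular cone $U$.
\begin{enumerate}
\item[(a)] If $|\phi(z)|\leq C|z|^{-\beta}$ for all $z$, where $\beta\notin\cI(U)$, then $\phi\equiv0$.
\item[(b)] If $U$ is stable and $\phi>0$, then $\max_{\partial B_{1/2}}\phi\geq2^{\gamma(U)}\max_{\partial B_1}\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
No nonzero solution of \eqref{euler} is $O(r^{-\beta})$ both at $0$ and at $\infty$. This gives (a). In (b), $\phi_1$ is positive on $(0,\infty)$, so $\phi_1=ar^{-\gamma}+br^{\gamma+2-n}$ with $a,b\geq0$. For $k\geq2$ we have $|\phi_k|\leq C_k\phi_1$, while both roots lie outside $[\gamma,n-2-\gamma]$. Hence $\phi_k=0$ and $\phi=\phi_1\psi_1$.
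\end{proof}

We now introduce the weights. Call a family $\cC$ of regular cones \emph{admissible} if it is finite, or if it consists of stable cones and is compact under smooth convergence in $\R^n\setminus\{0\}$. There is then $\alpha>0$ with
\begin{equation}\label{gap}
\gamma(U)>3\alpha,\qquad(\gamma(U)-3\alpha,\gamma(U))\cap\cI(U)=\emptyset\qquad\text{for all }U\in\cC.
\end{equation}
In the stable case, this is because $\mu_1<\mu_2$ depend continuously on $U$. By the Tietze theorem, extend $\gamma$ from $\cC$ to a continuous function $C(\overline{B_1})\to[3\alpha,\frac{n-2}2]$.

Let $u$ be a solution with datum $g$ and conical singularities, all of whose singular blow-ups lie in $\cC$. It has finitely many singular points. Fix $r_0$ such that the balls $B_{4r_0}(x)$, $x\in\Sing(u)$, are disjoint subsets of $D$. For a function $v$ and a point $x$, set
\[
\omega_{v,x}(r):=\exp\int_r^{r_0}\big(\gamma(v_{x,s})-2\alpha\big)\frac{ds}s,\qquad0<r\leq r_0.
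\]
This is decreasing in $r$, and
\begin{equation}\label{wbound}
(r_0/r)^\alpha\leq\omega_{v,x}(r)\leq(r_0/r)^{\frac{n-2}2-2\alpha}.
\end{equation}
If $r_j\to0$ and $(v_j)_{x_j,r_j}\to U\in\cC$ locally uniformly, then
\begin{equation}\label{wlimit}
\frac{\omega_{v_j,x_j}(\rho r_j)}{\omega_{v_j,x_j}(r_j)}\to\rho^{-(\gamma(U)-2\alpha)}\quad\text{locally uniformly in }\rho\in(0,\infty).
\end{equation}
Let $w(y):=\omega_{u,x}(|y-x|)$ in $B_{r_0}(x)$ for $x\in\Sing(u)$, and $w:=1$ elsewhere. A Jacobi field on $u$ is \emph{slow} if $|\phi|\leq Cw$.

\begin{defi}\label{def:nobubble}
Let $u_j$ be solutions with conical singularities, uniformly bounded supports, and data $g_j\to g$ in $C^3$. We say that $u_j\to u$ \emph{without bubbling} if the convergence is uniform, is smooth away from $\Sing(u)$, and each $x\in\Sing(u)$ is the limit of points $x_j\in F(u_j)$ with the following property. If $r_j\to0$ and a subsequence of $(u_j)_{x_j,r_j}$ converges locally uniformly, then its limit is $1$-homogeneous; if the limit is a regular cone, the convergence is smooth away from the origin. We call these limits the \emph{profiles} of the sequence.
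\end{defi}

Such sequences are uniformly Lipschitz by Lemma \ref{lem:bounds}, so their rescalings always have convergent subsequences. The next result is the key estimate of the paper.

\begin{prop}\label{prop:key}
Let $u_j\not\equiv v_j$ be solutions with data $g_j,\tilde g_j$, both converging to $u$ without bubbling. Assume that the profiles of $(u_j)$ lie in $\cC$. Then there are numbers $M_j\geq\|\tilde g_j-g_j\|_{L^\infty}$, $M_j>0$, with the following property. Put
\[
\eps_j:=M_j+\|\tilde g_j-g_j\|_{C^3}.
\]
Along a subsequence, $(v_j-u_j)/\eps_j$ converges locally uniformly in $\Omega\cup\partial D$ to a slow Jacobi field $\phi$. If $\phi\equiv0$, then $M_j=o(\eps_j)$.
\end{prop}

\begin{proof}
For each $x\in\Sing(u)$, let $x_j$ and $\tilde x_j$ be the points given by Definition \ref{def:nobubble} for $u_j$ and $v_j$. Put $d_j:=|\tilde x_j-x_j|$ and $\omega_j:=\omega_{u_j,x_j}$. Define
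\[
w_j(y):=\omega_j\big(\max\{|y-x_j|,d_j\}\big)\quad\text{in each }B_{r_0}(x_j),
\]
and $w_j:=1$ elsewhere. Let
\[
M_j:=\max_{\overline D}\frac{|v_j-u_j|}{w_j}>0.
\]
If $d_j=0$, the quotient extends continuously by zero at $x_j$. So the maximum is attained, say at $y_j$.

\medskip
{\bf Step 1. The points $y_j$ stay away from $\Sing(u)$.}

Suppose that $y_j\to x\in\Sing(u)$ along a subsequence. Then
\[
0<r_j:=\max\{|y_j-x_j|,d_j\}\to0.
\]
Rescale both solutions about the same point: $U_j:=(u_j)_{x_j,r_j}$ and $V_j:=(v_j)_{x_j,r_j}$. We may assume that
\[
(\tilde x_j-x_j)/r_j\to a,\qquad U_j\to U\in\cC,\qquad V_j\to V(\cdot-a),
\]
where $V$ is Lipschitz and $1$-homogeneous. Let $z_j:=(y_j-x_j)/r_j\in\overline{B_1}$ and $\delta_j:=|V_j-U_j|(z_j)$. The numbers $\delta_j$ are positive and bounded. The choice of $y_j$, the monotonicity of $\omega_j$, and \eqref{wlimit} give
\begin{equation}\label{rescaled}
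|V_j-U_j|(z)\leq\delta_j\,\frac{\omega_j(r_j|z|)}{\omega_j(r_j)}=\delta_j\big(|z|^{-\beta}+o(1)\big),\qquad\beta:=\gamma(U)-2\alpha>0,
\end{equation}
locally uniformly in $z\neq0$.

Therefore $V(z-a)-U(z)\to0$ as $|z|\to\infty$. Dividing by $|z|$ and using homogeneity, we get $V=U$. It follows that, for $z\in\{U>0\}$,
\[
a\cdot\nabla U(z)=\lim_{R\to\infty}\big(U(Rz)-U(Rz-a)\big)=0.
\]
The origin is the only singular point of $U$, so $U$ is not invariant in any direction. Hence $a=0$, and $|z_j|=1$ for large $j$.

Now $U_j$ and $V_j$ both converge to $U$ smoothly away from the origin. By \eqref{rescaled} and Lemma \ref{lem:linear}, a subsequence of $(V_j-U_j)/\delta_j$ converges to a Jacobi field on $U$ bounded by $|z|^{-\beta}$. This field is not zero, since $|V_j-U_j|(z_j)=\delta_j$. As $\beta\notin\cI(U)$ by \eqref{gap}, we have contradicted Lemma \ref{lem:cone}(a).

\medskip
{\bf Step 2. Passing to the limit.}

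Since $\gamma$ is continuous, $w_j\to w$ locally uniformly away from $\Sing(u)$. Also $|v_j-u_j|\leq\eps_jw_j$. By Lemma \ref{lem:linear}, a subsequence of $(v_j-u_j)/\eps_j$ converges to a Jacobi field $\phi$ with $|\phi|\leq w$. In a fixed collar of $\partial D$, these functions are harmonic and bounded, with boundary values bounded in $C^3$. So they converge in $C^2$ up to $\partial D$.

If $\phi\equiv0$, Lemma \ref{lem:linear} shows that $(v_j-u_j)/\eps_j\to0$ locally uniformly in $\overline D\setminus\Sing(u)$. Evaluating at $y_j$ and using Step 1, we obtain $M_j=o(\eps_j)$.
\end{proof}

Stability now takes the place of the missing comparison principle.

\begin{lem}\label{lem:sign}
Assume in addition that $u$ is stable and $\Omega$ is connected. Let $\phi\not\equiv0$ be a slow Jacobi field that does not change sign on $\partial D$. Then $\phi$ vanishes nowhere in $\hO$, and $\Sing(u)=\emptyset$.
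\end{lem}

\begin{proof}
We may assume $\phi\geq0$ on $\partial D$, so that $\phi^-=0$ there. By density, $Q\geq0$ on Lipschitz functions on $\hO$ that vanish on $\partial D$ and near $\Sing(u)$. Let $\eta_\rho$ vanish in the $\rho$-neighborhood of $\Sing(u)$ and equal $1$ outside the $2\rho$-neighborhood, with $|\nabla\eta_\rho|\leq C/\rho$. Test \eqref{jacobi} with $\phi^-\eta_\rho^2$ and use \eqref{wbound}:
\[
Q(\phi^-\eta_\rho)=\int_\Omega(\phi^-)^2|\nabla\eta_\rho|^2\leq C\rho^{4\alpha}.
\]
For $\xi\in C_c^\infty(\Omega)$ and small $\rho$, the Cauchy--Schwarz inequality for $Q$ gives
\[
\Big|\int_\Omega\nabla\phi^-\cdot\nabla\xi\Big|^2\leq Q(\phi^-\eta_\rho)\,Q(\xi)\to0.
\]
So $\phi^-$ is harmonic in $\Omega$. By the strong maximum principle, $\phi$ has a strict sign in $\Omega$. By the Hopf lemma and \eqref{jacobi}, the same is true on $\hF$. We may assume $\phi>0$.

Suppose that $x\in\Sing(u)$, and let $m(r)$ be the maximum of $\phi$ on $\overline\Omega\cap\partial B_r(x)$. We claim that, for all small $r$,
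\begin{equation}\label{growth}
\frac{m(r/2)}{\omega_{u,x}(r/2)}\geq2^\alpha\frac{m(r)}{\omega_{u,x}(r)}.
\end{equation}
Let $r_j\to0$, and pass to a subsequence with $u_{x,r_j}\to U$. This cone is stable and has a connected link. By the Harnack and Schauder estimates for \eqref{jacobi}, a subsequence of $\phi(x+r_j\cdot)/m(r_j)$ converges smoothly to a positive Jacobi field on $U$. Lemma \ref{lem:cone}(b) gives $\lim m(r_j/2)/m(r_j)\geq2^{\gamma(U)}$. The corresponding ratio of weights tends to $2^{\gamma(U)-2\alpha}$, which proves \eqref{growth}. Iterating \eqref{growth} shows that $\phi$ is not slow, a contradiction.
\end{proof}

We will twice use the following reduction to connected positive phases. By the maximum principle, each component $\Omega_0$ of $\Omega$ borders a nonempty union $\Gamma$ of components of $\partial D$. Let $D_0$ be the component of $\R^n\setminus\Gamma$ that contains $D$. Near a conical point the positive phase is connected. Thus $u1_{\Omega_0}$, extended by zero, is a solution in $D_0$ with datum $g|_\Gamma$ and conical singularities. It is stable if $u$ is. Only finitely many domains $D_0$ arise in this way.

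\begin{proof}[Proof of Theorem \ref{thm:count}]
Suppose that, for uncountably many $t$, there is a stable solution $u_t$ with datum $tg$, conical singularities, and $\Sing(u_t)\neq\emptyset$. By the reduction above, we may assume that all $u_t$ have connected positive phase. We may also assume that they have the same number $N\geq1$ of singular points $x_t^1,\dots,x_t^N$. The tuples
\[
\big(t,\ u_t,\ (x_t^i,\Theta(u_t,x_t^i))_{i\leq N}\big)
\]
form an uncountable subset of a separable metric space, where we use the uniform norm for $u_t$. One of them is therefore a limit of the others. Denote its solution by $u$ and its parameter by $t$, and denote the approximating ones by $v_j$ and $t_j\neq t$.

We check that $v_j\to u$ without bubbling. The supports are uniformly bounded by Lemma \ref{lem:bounds}, and both assertions of smooth convergence follow from Corollary \ref{cor:smooth}. Let $x_j\to x$ be corresponding singular points and let $r_j\to0$. For fixed $R$ and small fixed $r>0$, monotonicity gives
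\[
\limsup_{j\to\infty}\big(W(v_j,x_j,Rr_j)-\Theta(v_j,x_j)\big)\leq W(u,x,r)-\Theta(u,x),
\]
because the densities converge. The right side tends to zero with $r$. So, by \eqref{weiss}, every profile is $1$-homogeneous.

Let $\cC$ be the set of blow-ups of $u$ at its singular points. These are stable regular cones. The set is compact under locally uniform convergence, and hence under smooth convergence by Corollary \ref{cor:smooth}. Thus $\cC$ is admissible. Apply Proposition \ref{prop:key} to the constant sequence $u_j=u$ and to $v_j$. Since
\[
\|(t_j-t)g\|_{C^3}\leq C\|(t_j-t)g\|_{L^\infty}\leq CM_j,
\]
the resulting slow Jacobi field is not zero. On $\partial D$ it is a constant multiple of $g$. Lemma \ref{lem:sign} now gives $\Sing(u)=\emptyset$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show, by dimension reduction, that stable solutions in $\R^7$ form a compact class to which Theorem \ref{thm:count} applies.

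\begin{prop}\label{prop:compact}
Let $u_j$ be locally uniformly Lipschitz stable solutions in an open subset of $\R^7$, converging locally uniformly to $u$. Then $u$ is a stable solution with conical singularities. In particular, every stable solution in dimension seven has conical singularities.
\end{prop}

\begin{proof}
The statement is local, so we may assume $|\nabla u_j|\leq L$. Let $\mathcal L$ be the class of locally uniform limits in $\R^7$ of $L$-Lipschitz stable solutions defined in expanding balls.

Let $v$ be $u$ or an element of $\mathcal L$, and let $x\in F(v)$. The free boundaries of the approximating solutions come arbitrarily close to $x$, since otherwise $v$ would be harmonic near $x$. Hence the nondegeneracy bound \eqref{nondeg} passes to $v$. Passing to the limit in \eqref{weiss} shows that its integrand for $v$ is integrable near $x$. Thus every blow-up of $v$ at $x$ is a nonzero $1$-homogeneous element of $\mathcal L$.

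Call $x$ \emph{flat} if some $v_{x,r}$ is, after a rotation, at distance less than $\eps_1$ from $z_n^+$ or $|z_n|$ in $C(\overline{B_1})$, with $\eps_1$ as in Lemma \ref{lem:sheet}. By part (a) of that lemma, $x$ is flat if some blow-up depends on only one variable. By part (b), the approximating solutions converge smoothly near a flat point. So flat points are regular or contact points, and \eqref{stability} holds for $v$ away from the non-flat points.

Consider the homogeneous elements of $\mathcal L$ that do not depend on only one variable. If there are any, let $U$ be one whose subspace of translation invariance has the largest possible dimension $k\leq5$. A blow-up of $U$ at a free boundary point outside this subspace has $k+1$ invariant directions, so the point is flat. By Lemma \ref{lem:homog}, the cross-section of $U$ in $\R^{7-k}$ is a regular cone. It is stable, as we see by multiplying a test function by a slowly varying cutoff in the invariant variables. Now \eqref{nocones} forces $k=0$. Consequently, every element under consideration is a stable regular cone.

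So all blow-ups at a non-flat point $x\in F(u)$ are regular cones. If other non-flat points $x_i$ converged to $x$, rescaling by $|x_i-x|$ would give a regular cone with a non-flat free boundary point on $\partial B_1$, since flatness is an open condition. This is impossible. The non-flat points thus form a locally finite set, and $u$ is a stable solution. Its singular points are conical by Corollary \ref{cor:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:bounds}, Proposition \ref{prop:compact} and Corollary \ref{cor:smooth}, we have the following compactness property:
\begin{itemize}
\item[$(*)$] if stable solutions have data converging in $C^3$ to $tg$, then a subsequence converges uniformly to a stable solution $u$ with datum $tg$, and smoothly away from $\Sing(u)$.
\end{itemize}
Let $T$ be the set of $t$ for which some stable solution with datum $tg$ is not classical or not strictly stable. By Theorem \ref{thm:count}, solutions with singular points account for countably many values of $t$. It remains to consider the others.

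\medskip
{\bf Step 1. Solutions that are not strictly stable.}

Let $u$ be stable, with datum $tg$ and no singular points. Strict stability can be checked on each component, so assume that $\Omega$ is connected. Then $\hO\cup\partial D$ is a compact manifold immersed in $\R^7$.

For small $b\in C^{2,1/2}(\hF)$, consider the immersion $\iota_b:=\mathrm{id}+E(b\nu)$. Here $E$ is a bounded linear extension operator whose values vanish near $\partial D$. Let $v_{b,s}$ be harmonic for the metric pulled back by $\iota_b$, with values $sg$ on $\partial D$ and $0$ on $\hF$. Computing the gradient in that metric, set
\[
\mathcal N(b,s):=|\nabla v_{b,s}|^2-1\in C^{1,1/2}(\hF).
\]
The metric depends analytically on $b$, so $\mathcal N$ is real analytic. By Corollary \ref{cor:smooth}, every stable solution with datum $sg$ that is uniformly close to $u$ corresponds to a zero of $\mathcal N$ near $(0,t)$. Moreover,
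\[
D\mathcal N(0,t)(b,\tau)=-2(\partial_\nu\phi-H\phi),
\]
where $\phi$ is harmonic with $\phi=b$ on $\hF$ and $\phi=\tau g$ on $\partial D$. In the variable $b$, this is a multiple of the Dirichlet-to-Neumann map plus a compact operator. Hence $D\mathcal N(0,t)$ is Fredholm of index one.

By Lemma \ref{lem:sign}, a nonzero $\phi$ from its kernel vanishes nowhere in $\hO$. So the kernel has dimension at most one, and $D\mathcal N(0,t)$ is onto. The zeros of $\mathcal N$ near $(0,t)$ therefore form an analytic curve $\sigma\mapsto(b(\sigma),s(\sigma))$, whose tangent line is $\ker D\mathcal N$. A stable solution on this curve fails to be strictly stable exactly when $s'(\sigma)=0$. An analytic function has finitely many critical values on a compact interval, and countably many of these neighborhoods cover all solutions under consideration. So only countably many values of $t$ arise in this step.

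\medskip
{\bf Step 2. Contact points.}

Let $u$ be strictly stable with datum $tg$. For each component of $\Omega$, the curve from Step 1 can be parametrized by $s$. Its velocity at $s=t$ is the restriction to $\hF$ of the Jacobi field equal to $g$ on $\partial D$, which is positive by Lemma \ref{lem:sign}. Thus all sheets move strictly outwards as $s$ increases.

If $u$ has a contact point, the two positive phases meeting there would overlap for $s$ slightly greater than $t$. So $t$ is the largest parameter among the stable solutions in some neighborhood of $u$. We can take this neighborhood from a fixed countable base, and each neighborhood has at most one largest parameter. Again only countably many values of $t$ arise. This proves that $T$ is countable.

\medskip
{\bf Step 3. Conclusion.}

Let $t\notin T$. Every stable solution with datum $tg$ is classical and strictly stable, so by Step 1 it is isolated among these solutions. By $(*)$, there are finitely many of them. The convergence in $(*)$ is now smooth throughout $D$, with a classical limit. This proves (2) by contradiction. Strict stability is also an open condition under smooth convergence. Hence a neighborhood of $t$ misses $T$, and $T$ is closed.
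\end{proof}

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

Without stability, slow Jacobi fields may exist. We show that their boundary values satisfy more constraints than the kernel can compensate for. This is an instance of the index formula in weighted spaces (compare \cite{LM,LW}). Since our blow-ups may vary with the scale, we give a direct proof.

\begin{lem}\label{lem:index}
Let $u$, $\cC$ and $w$ be as in Section \ref{sec:count}. Assume that $u$ has no contact points and that $\Sing(u)\neq\emptyset$. The space $K$ of slow Jacobi fields vanishing on $\partial D$ has finite dimension $k$. Moreover, there is a $(k+1)$-dimensional space $V\subset C^\infty(\partial D)$ that is $L^2(\partial D)$-orthogonal to every slow Jacobi field.
\end{lem}

\begin{proof}
{\bf Step 1. The space $K$.}

Give $K$ the norm $\sup|\phi|/w$. Suppose that $\phi_j\in K$ have norm one and converge to zero locally uniformly away from $\Sing(u)$. Then $|\phi_j(y_j)|\geq w(y_j)/2$ at points $y_j$ that, along a subsequence, tend to some $x\in\Sing(u)$. Rescale by $|y_j-x|$ and divide by $w(y_j)$. By \eqref{wlimit}, we obtain a nonzero Jacobi field on some $U\in\cC$ bounded by $|z|^{-(\gamma(U)-2\alpha)}$. This contradicts Lemma \ref{lem:cone}(a). Together with elliptic estimates, it shows that the unit ball of $K$ is compact. So $k<\infty$.

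Fix a basis $J_1,\dots,J_k$ of $K$. Fix also $0\leq\chi\in C_c^\infty(\Omega)$ such that the matrix $(\int\chi J_aJ_b)$ is positive definite.

\medskip
{\bf Step 2. A dual weight.}

Let $w^*$ be a positive continuous function on $\overline\Omega\setminus\Sing(u)$ that equals $r^{2-n+\alpha}/\omega_{u,x}(r)$, with $r=|y-x|$, near each singular point $x$. By \eqref{wbound}, $w\leq Cw^*$. Along a blow-up sequence converging to $U$, the normalized weight $w^*$ converges to $|z|^{-\beta^*}$, where
\begin{equation}\label{dualexp}
\beta^*=n-2-\gamma(U)+\alpha\notin\cI(U),\qquad\beta^*>n-2-\gamma(U)\geq\tfrac{n-2}2.
\end{equation}
Here we used \eqref{gap} and the symmetry of $\cI(U)$.

Let $K^*\supset K$ be the space of Jacobi fields that vanish on $\partial D$ and are $O(w^*)$. Apply Green's formula to $G\in K^*$ and a slow Jacobi field $\phi$. By scaled gradient estimates, the terms on $\partial B_r(x)$ are $O(r^{n-2}ww^*)=O(r^\alpha)$. Hence
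\[
\int_{\partial D}\phi\,\partial_\nu G=0.
\]
Every component of $\Omega$ borders $\partial D$, so $G\mapsto\partial_\nu G|_{\partial D}$ is injective on $K^*$ by unique continuation. It therefore suffices to find an element of $K^*\setminus K$.

\medskip
{\bf Step 3. Construction of the extra field.}

Let $\Omega_\rho$ be $\Omega$ minus the closed $\rho$-neighborhood of $\Sing(u)$. Fix one singular point $x^1$. Choose $\lambda>1$ so that, for every $U\in\cC$, the solution $h$ of \eqref{euler} for $\mu_1$ with $h(1)=0$, $h'(1)=1$ is positive on $(1,\lambda]$. Let $w^*_\rho$ be the value of $w^*$ on $\partial B_\rho(x^1)$.

We look for $G_\rho\in H^1(\Omega_\rho)$ and $c=(c_0,\dots,c_k)\in\R^{k+1}$ satisfying
\begin{equation}\label{mixed}
\left\{\begin{aligned}
-\Delta G_\rho&=c_0\rho^{-2}w^*_\rho1_{B_{\lambda\rho}(x^1)}+\sum_{a=1}^kc_a\chi J_a&&\text{in }\Omega_\rho,\\
\partial_\nu G_\rho&=HG_\rho&&\text{on }F(u)\cap\partial\Omega_\rho,\\
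G_\rho&=0&&\text{on the rest of }\partial\Omega_\rho,
\end{aligned}\right.
\end{equation}
together with $\int\chi J_aG_\rho=0$ for $a=1,\dots,k$. The mixed boundary value problem is Fredholm of index zero, and we have added $k+1$ unknowns and $k$ conditions. So there is a nonzero solution.

The small spheres meet $F(u)$ almost orthogonally. Thus $G_\rho$ satisfies scale invariant energy and H\"older estimates up to the boundary. Normalize it so that
\begin{equation}\label{normal}
\max|G_\rho|/w^*+|c|=1,
\end{equation}
and let $\rho\to0$ along a sequence. We claim that $c_0\to0$, and that $G_\rho(y_\rho)/w^*(y_\rho)\to0$ whenever $y_\rho\to x\in\Sing(u)$.

If $|y_\rho-x|/\rho\to\infty$, rescale by $|y_\rho-x|$ and divide by $w^*(y_\rho)$. The limit is a Jacobi field on a cone, bounded by $|z|^{-\beta^*}$. It vanishes by Lemma \ref{lem:cone}(a).

Next, rescale by $\rho$ about $x$ and divide by the value of $w^*$ on $\partial B_\rho(x)$. Any limit $\tilde G$ is defined on the part of a cone $U\in\cC$ where $|z|\geq1$. It vanishes on $\partial B_1$, is bounded by $|z|^{-\beta^*}$, satisfies the boundary condition in \eqref{jacobi}, and solves $-\Delta\tilde G=\tilde c\,1_{B_\lambda}$. Here $\tilde c=\lim c_0$ if $x=x^1$, and $\tilde c=0$ otherwise.

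For $r>\lambda$, the first coefficient $\tilde G_1$ solves \eqref{euler}. By \eqref{dualexp}, it decays faster than every nonzero solution, so it vanishes there. Multiplying its equation by $h$ and integrating over $(1,\lambda)$ gives
\[
\tilde c\int_\Sigma\psi_1\int_1^\lambda h(r)r^{n-1}\,dr=0.
\]
Thus $\tilde c=0$. Every coefficient of $\tilde G$ now solves \eqref{euler} and vanishes at $r=1$. A nonzero solution of this kind involves a root with real part at most $(n-2)/2$, so it is not $O(r^{-\beta^*})$. Hence $\tilde G=0$, and the claim follows.

Along a subsequence, $(G_\rho,c)$ converges, locally uniformly away from $\Sing(u)$, to a pair $(G,c)$ with $|G|\leq w^*$ and $c_0=0$. By the claim and \eqref{normal}, this pair is not zero. Green's formula for $G$ and $J_b$, justified as in Step 2, gives $\sum_ac_a\int\chi J_aJ_b=0$ for all $b$. Thus $c=0$, and $G$ is a nonzero element of $K^*$. Since $\int\chi J_aG=0$ for all $a$, it does not belong to $K$.
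\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We treat the two cases together. In case (b), $u$ is stable near each singular point; otherwise $Q$ would be negative on infinitely many functions with disjoint supports. So its singularities are conical by Proposition \ref{prop:compact}.

\medskip
{\bf Step 1. Countably many separable classes.}

For $m,N\geq1$, let $\mathcal S_{m,N}$ consist of the solutions in question that have support in $B_m$ and exactly $N$ singular points $x^i$, with the balls $B_{4/m}(x^i)$ disjoint and contained in $D$. In case (b), we also require stability in each of these balls. Put $\hat u:=u-\dist(\cdot,\Omega)$. To each $u\in\mathcal S_{m,N}$ associate its datum in $C^3(\partial D)$, the function $\hat u\in C(\overline{D\cap B_m})$, the points $x^i$ in some order, and
\begin{itemize}
\item in case (a), the paths $r\mapsto\hat u_{x^i,r}\in C(\overline{B_1})$, which extend continuously to $[0,1/m]$ because blow-ups are unique;
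\item in case (b), the densities $\Theta(u,x^i)$.
\end{itemize}
With the uniform distance between paths, this makes $\mathcal S_{m,N}$ a separable metric space.

Fix $u\in\mathcal S_{m,N}$. We claim that there is an admissible family $\cC$ such that every sequence $u_j\to u$ in this space converges without bubbling and has its profiles in $\cC$.

Uniform convergence of $\hat u_j$ makes $u_j$ flat near each regular point of $u$, and zero on compact subsets of the interior of $\{u=0\}$. The $u_j$ are viscosity solutions by Lemma \ref{lem:bounds}. So the flatness theorem \cite{DS} and \cite{KN} give smooth convergence away from $\Sing(u)$.

In case (a), let $\cC$ be the finite set of singular blow-ups of $u$. Uniform convergence of the paths shows that these are the only profiles, and the same flatness argument gives smooth convergence to them.

In case (b), let $\cC$ be the set of all stable regular cones in $\R^7$. Profiles are homogeneous, as in the proof of Theorem \ref{thm:count}. Now consider any homogeneous limit of uniformly Lipschitz stable solutions that are singular at the origin. It is nonzero by \eqref{nondeg}, has conical singularities by Proposition \ref{prop:compact}, and is singular at the origin by Corollary \ref{cor:smooth}. So it belongs to $\cC$, and the convergence is smooth away from the origin. This applies both to profiles and to sequences in $\cC$, which proves the claim.

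\medskip
{\bf Step 2. A Lipschitz relation between the data.}

Let $K$, $k$ and $V$ be given by Lemma \ref{lem:index}, and let $\pi$ be the $L^2$-orthogonal projection onto $V$. Choose $k$ points of $\Omega$ such that evaluation at these points, denoted by $P$, is injective on $K$. We claim that there are a neighborhood $\mathcal U$ of $u$ in $\mathcal S_{m,N}$ and a constant $C$ such that
\begin{equation}\label{lip}
\|\pi(\tilde g-g)\|_{C^3}\leq C\big(\|(1-\pi)(\tilde g-g)\|_{C^3}+|P(\tilde v-v)|\big)
\end{equation}
for all $v,\tilde v\in\mathcal U$ with data $g,\tilde g$.

Otherwise, there are $u_j,v_j\to u$ that violate \eqref{lip} with $C=j$. Apply Proposition \ref{prop:key} to them. Then
\[
\|(1-\pi)(\tilde g_j-g_j)\|_{C^3}+|P(v_j-u_j)|=o(\eps_j).
\]
So the limit satisfies $\phi|_{\partial D}\in V$ and $P\phi=0$. Since $\phi$ is slow, its boundary values are also orthogonal to $V$. Thus $\phi\in K$, and therefore $\phi\equiv0$. It follows that $M_j=o(\eps_j)$. As $V$ is finite dimensional, also $\|\pi(\tilde g_j-g_j)\|_{C^3}=o(\eps_j)$. Altogether $\eps_j=o(\eps_j)$, which is absurd.

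\medskip
{\bf Step 3. Conclusion.}

Let $X$ be the kernel of $\pi$ in $C^3(\partial D)$. By \eqref{lip} and the McShane extension theorem, there are a Lipschitz map $\Lambda:X\times\R^k\to V$ and $R>0$ such that the data of all elements of $\mathcal U$ lie in
\[
Z:=\{f+\Lambda(f,\xi):f\in X,\ |\xi|\leq R\}.
\]
This set is closed, since $\xi$ ranges over a compact set. It meets each translate of $V$ in a Lipschitz image of a $k$-dimensional ball. That image has measure zero because $\dim V=k+1$. As $V\subset C^\infty(\partial D)$, the set $Z\cap C^\infty(\partial D)$ is nowhere dense in $C^\infty(\partial D)$. Countably many neighborhoods $\mathcal U$ cover all the spaces $\mathcal S_{m,N}$, and the theorem follows.
\end{proof}

\appendix
\section{Auxiliary results}

We begin with three lemmas of a standard nature. Differentiating $|\nabla u|^2=1$ along $\hF$ gives $\nabla^2u\,\nabla u=-H\nabla u$. Hence
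\begin{equation}\label{robin}
\partial_\nu\nabla u=H\nabla u,\qquad\partial_\nu|\nabla u|^2=2H\qquad\text{on }\hF.
\end{equation}

\begin{lem}\label{lem:homog}
A nonzero $1$-homogeneous solution $U$ in $\R^m$, $m\geq2$, is $(x\cdot e)^+$ or $|x\cdot e|$ for a unit vector $e$, or it is a regular cone. A regular cone has a connected link, and satisfies $|\nabla U|\leq1$ and $H>0$.
\end{lem}

\begin{proof}
On each component of the link, $|\nabla U|^2$ is subharmonic and equals $1$ on the boundary. So $|\nabla U|\leq1$. By the Hopf lemma and \eqref{robin}, either $H>0$ on the whole boundary of the component, or $U$ is linear there and the component is a hemisphere. At a contact point, the mean curvatures of the two sheets have nonpositive sum. Thus contact points occur only for $U=|x\cdot e|$.

Each component has first Dirichlet eigenvalue $m-1$. By the Faber--Krahn inequality, it occupies at least half of the sphere. If there are two components, the zero set therefore has measure zero, so there are contact points.
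\end{proof}

\begin{lem}\label{lem:bounds}
A solution with conical singularities is a viscosity solution of \eqref{eqn}. If it has a datum $g$ with $g\geq1/M$ and $\|g\|_{C^3}\leq M$, then
\[
\dist(F(u),\partial D)\geq c,\qquad|\nabla u|\leq C,
\]
with constants depending only on $D$ and $M$. If it is also stable, its support lies in $B_C$.
\end{lem}

\begin{proof}
By strict monotonicity of the first Dirichlet eigenvalue, the link of a regular cone neither contains nor is contained in a hemisphere. So no ball touches the free boundary at a conical point, from either side. This gives the first assertion.

Let $\varrho:=\dist(\cdot,\partial D)$, and suppose that $d:=\min_{F(u)}\varrho$ is small. For a large $a=a(D)$, the function
\[
\frac1M\,\frac{e^{-a\varrho}-e^{-ad}}{1-e^{-ad}}
\]
is subharmonic in $\{\varrho<d\}$. It lies below $u$ and touches it at a nonsingular free boundary point. Its slope there is at least $c/d$ and at most $1$, so $d\geq c$.

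Since $u\leq M$, boundary and interior estimates bound $|\nabla u(y)|$ when the nearest point of $\partial\Omega$ to $y$ lies on $\partial D$. When it lies on $F(u)$, the Harnack inequality and the Hopf barrier in the touching ball give $u(y)\leq C\dist(y,F(u))$, as in \cite{AC,KW}. Hence $|\nabla u(y)|\leq C$.

Finally, $u$ is subharmonic with bounded support, so $u\leq C|x|^{2-n}$ for large $|x|$. If $u$ is stable, \eqref{nondeg} below excludes distant free boundary points.
\end{proof}

\begin{lem}\label{lem:linear}
Let $u_j$ and $v_j$ converge smoothly in $O$ to the same solution $u$. Suppose that $(v_j-u_j)/\eps_j$ is locally uniformly bounded in $O$, where $\eps_j>0$. Then a subsequence converges, locally uniformly in $\Omega\cap O$, to a Jacobi field $\phi$. If $\phi\equiv0$, the convergence to zero is locally uniform in $O$.
\end{lem}

\begin{proof}
We argue as in \cite{DJS}. Only a neighborhood of a sheet needs attention; say the positive phase lies above it. Define $h(x',y)$ for small $y\geq0$ by $u(x',h(x',y))=y$ on this sheet, and define $h_j,\tilde h_j$ in the same way from $u_j,v_j$. These functions solve one quasilinear elliptic equation, with the oblique condition $h_y^2=1+|\nabla'h|^2$ at $y=0$; see \cite{KN}.

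Evaluating $v_j-u_j$ at the higher of the points $(x',h_j(x',y))$ and $(x',\tilde h_j(x',y))$ gives $|\tilde h_j-h_j|\leq C\eps_j$. The quotients $(\tilde h_j-h_j)/\eps_j$ solve linear oblique problems with smoothly converging coefficients. So a subsequence converges smoothly, up to $y=0$, to some $\dot h$. Then $\phi=-u_n\dot h(x',u)$ is the limit of $(v_j-u_j)/\eps_j$ and is harmonic. Subtracting the two free boundary conditions gives in the limit
\[
0=2\nabla u\cdot\nabla\phi+\dot h\,\partial_n|\nabla u|^2=-2(\partial_\nu\phi-H\phi).
\]
If $\phi\equiv0$, then $\tilde h_j-h_j=o(\eps_j)$ on every sheet, and so $v_j-u_j=o(\eps_j)$.
\end{proof}

It remains to prove nondegeneracy and $\eps$-regularity for stable solutions in the sense of Definition \ref{def:sol}. For classical solutions, nondegeneracy is the theorem of \cite{KW}, and the behavior near $|x_n|$ is the central issue in \cite{CFFS,FS}; see also \cite{LZ}. We give a direct argument that covers our class in all dimensions. It is modeled on the tilt inequality of Schoen and Simon \cite{SS} and on Bellettini's De Giorgi iteration \cite{B} for minimal hypersurfaces.

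Write $p=(p',p_n)$. For a small $\kappa=\kappa(n)>0$ chosen below, let
\[
\Phi_0(p):=|p|,\qquad\Phi_1(p):=\big(|p'|^2+\kappa^2(1-|p|^2)^2\big)^{1/2}.
\]
Note that $\Phi_1$ vanishes exactly at $\pm e_n$.

\begin{lem}\label{lem:DG}
Let $u$ be a stable solution in $B_1$ with $|\nabla u|\leq L$. Then
\begin{equation}\label{hessian}
\int_{\Omega\cap B_r}|\nabla^2u|^2\leq C(n,L,r)\qquad\text{for }r<1.
\end{equation}
Let $q$ be $\Phi_0(\nabla u)$ or $\Phi_1(\nabla u)$. For every $\delta>0$ there is $\eps=\eps(n,L,\delta)>0$ such that $\int_{\Omega\cap B_1}q^2\leq\eps$ implies $q\leq\delta$ in $\Omega\cap B_{1/2}$.
\end{lem}

\begin{proof}
Put $p:=\nabla u$, $S:=\nabla^2u$, $s:=1-|p|^2$ and $f:=(1+|p|^2)/2$.

\medskip
{\bf Step 1. A pointwise inequality.}

We claim that, where $q>0$,
\begin{equation}\label{tilt}
q\Delta q\geq c|S|^2\ \text{ in }\Omega,\qquad\partial_\nu q=Hq\ \text{ on }\hF.
\end{equation}
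The boundary identity follows from \eqref{robin} and $s=0$. For $\Phi_0$ we have $q\Delta q=|S|^2-|Sp|^2/|p|^2\geq|S|^2/n$, since $S$ is symmetric and traceless.

For $\Phi_1$, write $q=|Y|$ with $Y=(p',\kappa s)$. Write $p'=|p'|\theta$, with $\theta\perp e_n$ a unit vector, and let $\Pi$ be the plane spanned by $\theta$ and $e_n$. The orthogonal complement of $Y$ has an orthonormal basis formed by $(\kappa s\theta,-|p'|)/q$ and the vectors $(\tau,0)$, where $\tau$ runs over an orthonormal basis of $\Pi^\perp$. Since $\nabla s=-2Sp$ and $\Delta s=-2|S|^2$,
\[
q\Delta q=|\nabla Y|^2-|\nabla q|^2+Y\cdot\Delta Y=a^2+|Sv|^2-2\kappa^2s|S|^2,
\]
where
\[
a^2:=\sum_\tau|S\tau|^2,\qquad v:=\frac\kappa q\big(s\theta+2|p'|p\big)\in\Pi.
\]
For $\kappa\leq1/4$, the identity $s+|p|^2=1$ gives
\[
\frac{|v|^2}{\kappa^2}=\frac{s^2+4|p'|^2}{q^2}=4+(1-4\kappa^2)\frac{s^2}{q^2}\geq4s^++\frac18.
\]
The last inequality is clear if $s\leq1/2$. If $1/2\leq s\leq1$, it follows from $q\leq1$.

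The matrix $S$ differs by at most $Ca$ from a traceless symmetric matrix $S_0$ supported on $\Pi$, and $|S_0e|^2=|S_0|^2/2$ for every unit $e\in\Pi$. Hence $|Sv|^2/|v|^2\geq|S|^2/2-Ca|S|$. Therefore
\[
q\Delta q\geq a^2+\frac{\kappa^2}{16}|S|^2-C\kappa^2a|S|\geq\frac{\kappa^2}{32}|S|^2,
\]
if $\kappa$ is small enough. This proves \eqref{tilt}.

\medskip
{\bf Step 2. Using stability.}

We have $\Delta f=|S|^2$ and $\partial_\nu f=Hf$. Testing \eqref{stability} with $f\eta$ and integrating by parts gives $\int f|S|^2\eta^2\leq\int f^2|\nabla\eta|^2$.

Since $q$ is bounded, \eqref{tilt} gives $k_0=k_0(n,L)>0$ such that $\Delta(q-kf)\geq c|S|^2$ on $\{q>0\}$ for $0<k\leq k_0$. This function also satisfies the boundary identity in \eqref{tilt}. Testing \eqref{stability} with $\zeta\eta$, where $\zeta=(q-kf)^+$, we obtain
\begin{equation}\label{cacc}
c\int_\Omega\zeta|S|^2\eta^2\leq\int_\Omega\zeta^2|\nabla\eta|^2.
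\end{equation}
At first, both inequalities hold for $\eta$ vanishing near $\Sing(u)$. They extend to all $\eta\in C_c^\infty(B_1)$, because $f$ and $\zeta$ are bounded and points have zero capacity. The first one gives \eqref{hessian}.

\medskip
{\bf Step 3. The iteration.}

For Lipschitz $\xi$ with compact support in $\hO$, the divergence theorem gives
\[
\int_{\hF}|\xi|=-\int_\Omega\nabla u\cdot\nabla|\xi|\leq L\int_\Omega|\nabla\xi|.
\]
So the total variation of $\xi1_\Omega$ is at most $(1+L)\int_\Omega|\nabla\xi|$. This yields the Sobolev inequality $\|\xi\|_{L^{2n/(n-2)}(\Omega)}\leq C\|\nabla\xi\|_{L^2(\Omega)}$. As in Step 2, it remains valid for bounded $\xi$ of finite energy that do not vanish near $\Sing(u)$.

Fix $0<d\leq k_0$ with $d(1+L^2)\leq\delta$. For $m\geq1$, let
\[
\zeta_m:=\big(q-d(1-2^{-m})f\big)^+,\qquad r_m:=\tfrac12+2^{-m},\qquad a_m:=\int_{\Omega\cap B_{r_m}}\zeta_m^2.
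\]
On $\{\zeta_{m+1}>0\}$ we have $\zeta_m\geq d2^{-m-2}$ and $|\nabla\zeta_{m+1}|\leq C|S|$. Let $\eta$ be a standard cutoff between $B_{r_{m+1}}$ and $B_{r_m}$. By \eqref{cacc} for $\zeta_m$ and Chebyshev's inequality,
\[
\int_\Omega|\nabla(\zeta_{m+1}\eta)|^2+\big|\{\zeta_{m+1}>0\}\cap B_{r_m}\big|\leq C^ma_m,
\]
with $C=C(n,L,\delta)$. The Sobolev and H\"older inequalities give $a_{m+1}\leq C^ma_m^{1+2/n}$. So $a_m\to0$ if $a_1\leq\eps$ is small enough, and then $q\leq df\leq\delta$ in $\Omega\cap B_{1/2}$.
\end{proof}

No point of $F(u)$ is isolated, by removability of singularities and the maximum principle. So every neighborhood of a free boundary point contains points where $|\nabla u|=1$. Apply Lemma \ref{lem:DG} with $\Phi_0$ and $\delta=1/2$, and use the Caccioppoli inequality for subharmonic functions. For an $L$-Lipschitz stable solution in $B_r(x)$ with $x\in F(u)$, we obtain
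\begin{equation}\label{nondeg}
\sup_{B_r(x)}u\geq c(n,L)\,r.
\end{equation}

\begin{lem}\label{lem:sheet}
Consider $L$-Lipschitz stable solutions in $B_1$.
\begin{enumerate}
\item[(a)] If such solutions $u_j$ converge uniformly to $U=\theta_+x_n^++\theta_-x_n^-$ with $\theta_+>0$, then $U=x_n^+$ or $U=|x_n|$.
\item[(b)] There is $\eps_1=\eps_1(n,L)>0$ with the following property. If $u$ is uniformly within $\eps_1$ of $x_n^+$ (respectively $|x_n|$), then $u$ has no singular points in $B_{1/8}$. Its positive phase there is the region above one graph (respectively, outside two ordered graphs), and the $C^k$ norms of the graphs are bounded in terms of $n,L,k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Testing $\Delta u_j=0$ with $\min\{u_j,\delta\}\eta^2$ gives $\int_{\{u_j<\delta\}}|\nabla u_j|^2\eta^2\leq C\delta$. The gradients converge locally uniformly in $\{U>0\}$, so $\nabla u_j\to\nabla U$ in $L^2_{\rm loc}$.

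Let $\sigma_j:=1_{\Omega_j}-|\nabla u_j|^2$. It extends continuously by zero across the sheets, so \eqref{hessian} shows that it is bounded in $H^1_{\rm loc}(B_1)$. We may assume $\sigma_j\to\sigma$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Then $1_{\Omega_j}$ converges in $L^2_{\rm loc}$ to the characteristic function $\sigma+|\nabla U|^2$.

In the upper half ball, $\sigma=1-\theta_+^2$. Since $\sigma\in H^1_{\rm loc}$ takes finitely many values, it is constant in $B_1$. If $\theta_-=0$, then $\sigma\in\{0,1\}$, and hence $\sigma=0$. If $\theta_->0$, then $\theta_-=\theta_+$. In this case we pass to the limit in $\int\nabla u_j\cdot\nabla(\sigma_j\eta)=0$ and get $\sigma\Delta U=0$, so again $\sigma=0$. This proves (a), and also shows that $1_{\Omega_j}\to1_{\{U>0\}}$ in $L^2_{\rm loc}$.

(b) It suffices to treat large $j$ in a sequence $u_j\to U\in\{x_n^+,|x_n|\}$. By the above, $\Phi_1(\nabla u_j)1_{\Omega_j}\to0$ in $L^2_{\rm loc}$. By Lemma \ref{lem:DG}, applied in small balls, this convergence is uniform in $B_{3/4}$. So $\Omega_j\cap B_{3/4}$ is the disjoint union of two open sets $\Omega_j^\pm$ on which $\nabla u_j\mp e_n\to0$ uniformly.

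Starting from a point of $\Omega_j^+$, the function $u_j$ increases in every direction of a cone about $e_n$ whose half-angle tends to $\pi/2$. The corresponding rays stay in $\Omega_j^+$ as long as they stay in $B_{3/4}$. Together with $u_j\to U$, this shows that $\Omega_j^+\cap B_{1/2}$ is the region above a Lipschitz graph converging to $\{x_n=0\}$. The symmetric statement holds for $\Omega_j^-$ if $U=|x_n|$. If $U=x_n^+$, then $\Omega_j^-\cap B_{1/2}$ is empty, since otherwise $u_j$ would grow linearly downwards.

Each nontrivial $u_j1_{\Omega_j^\pm}$ is Lipschitz and grows linearly away from its graph. Its Laplacian is the surface measure of that graph, since the finitely many singular points carry no mass. It is thus a flat weak solution in the sense of \cite{AC}. By \cite[Theorem 8.1]{AC}, the graph satisfies uniform interior $C^{1,\beta}$ estimates for some $\beta>0$. Higher estimates follow from \cite{KN}.
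\end{proof}

\begin{coro}\label{cor:smooth}
Let locally uniformly Lipschitz stable solutions $u_j$ converge locally uniformly in a domain to a solution $u\not\equiv0$. Then the convergence is smooth away from $\Sing(u)$.
\end{coro}

\begin{proof}
Near regular and contact points, apply Lemma \ref{lem:sheet}(b) at a small scale. It remains to consider a component $O$ of the interior of $\{u=0\}$. By \eqref{nondeg}, $F(u_j)$ eventually leaves each compact subset of $O$.

A locally finite set cannot disconnect a domain, so $\partial O$ contains a nonsingular free boundary point. Near it, a segment in $O$ transversal to the sheets ends at a regular point. By smooth convergence near that point, $u_j$ vanishes on a fixed open subset of $O$ for large $j$. Since $O$ is connected, $u_j$ eventually vanishes on every compact subset of $O$.
\end{proof}

\end{document}
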